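\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BTP}{\mathrm{BTP}}
\newcommand{\NBTP}{\mathrm{NBTP}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\NATP}{\mathrm{NATP}}
\newcommand{\monster}{\mathbb{M}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\tp}{tp}

\def\Ind{\setbox0=\hbox{$x$}\kern\wd0\hbox to 0pt{\hss$\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{A Short Route to New Kim's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

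\begin{document}

\begin{abstract}
New Kim's Lemma is a common generalization of the forms of Kim's Lemma which hold in $\NTP_2$ and $\NSOP_1$ theories. It says that Kim-dividing over a model is witnessed by every Kim-strict invariant type. Kruckman and Ramsey proved that such types exist in every theory, and that New Kim's Lemma holds in every theory without the bizarre tree property. We give simpler proofs of both theorems. The first rests on a short maximality argument. In the second, the required forest is written down explicitly in terms of two elementary embeddings.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a simple theory, one can test whether a formula divides by looking at any Morley sequence in the type of its parameters. This is Kim's Lemma~\cite{kim}, and much of the study of independence beyond simplicity has been organized around finding substitutes for it. Chernikov and Kaplan~\cite{CK} showed that in an $\NTP_2$ theory, dividing over a model can be tested along any strictly invariant type. Kaplan and Ramsey~\cite{KapR} showed that in an $\NSOP_1$ theory, the more restrictive notion of Kim-dividing can be tested along any invariant type. A result of this kind has two halves: the test sequences must exist, and each of them must detect dividing.

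Kruckman and Ramsey~\cite{KR} brought the $\NTP_2$ and $\NSOP_1$ results together. They introduced the \emph{Kim-strict} invariant types, and a class of theories, called $\NBTP$, which contains all $\NTP_2$ theories and all $\NSOP_1$ theories. They then proved both halves in this setting.
\begin{enumerate}[(A)]
\item In any theory, each type over a model $M$ extends to a global Kim-strict $M$-invariant type~\cite[Theorem 2.26]{KR}.
\item Every $\NBTP$ theory satisfies \emph{New Kim's Lemma}: a formula $\varphi(x;b)$ which Kim-divides over a model $M$ divides along every global Kim-strict $M$-invariant extension of $\tp(b/M)$~\cite[Theorem 5.2]{KR}.
\end{enumerate}
In~\cite{KR}, each of these theorems depends on the recursive construction of a forest of parameters. We prove both, in full generality, without these constructions. The proofs use only compactness, saturation, and the basic properties of invariant types.

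In Section~\ref{sec:strict}, we prove (A). The difficulty is to show that Kim-forking formulas quasi-divide. Kruckman and Ramsey, following an idea of Hanson, do this in three lemmas~\cite[Lemmas 2.22--2.24]{KR}, which build a forest of conjugates and then run an induction on disjunctions of disjunctions. We replace these by one observation (Lemma~\ref{lem:sweep}): an invariant partial type stays consistent when we add to it the negations of all conjugates of a Kim-dividing formula. To see this, one takes the longest Morley sequence along which the formula is consistent with the partial type, and makes it generic over the conjugates in question.

In Section~\ref{sec:syntax}, we prove (B). The original argument builds finite forests by an induction on height, with a second induction on width inside each step, and then appeals to compactness. We instead choose a tuple $b$ and two elementary embeddings $\sigma$ and $\tau$ of a model into itself, using Kim-strictness once. The whole infinite forest is then given by
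\[
a_{\langle i_0,\dots,i_n\rangle}=\tau^{i_0}\sigma\,\tau^{i_1}\sigma\cdots\sigma\,\tau^{i_n}(b).
\]

Several ingredients come from earlier work.
\begin{itemize}
\item The strategy of obtaining strict types from quasi-dividing is due to Chernikov and Kaplan, and the proof of Theorem~\ref{thm:strict} adapts their argument~\cite[Proposition 3.7]{CK}. Lemma~\ref{lem:sweep} is a relative of their Broom Lemma and of Adler's Vacuum Cleaner Lemma~\cite{adler}. From the latter we take the ideas of working relative to an invariant partial type and of choosing a Morley sequence generically over the other parameters. Remark~\ref{rem:broom} gives a more detailed comparison.
\item Our proof of (A) produces a coheir. This strengthening is already known: it follows from Hanson's theorem on reliable coheirs~\cite{hanson}, and Kim and Lee obtained it for $\NATP$ theories~\cite{KL}. Related constructions appear in work of Mutchnik~\cite{mutchnik}, and a form of strictness defined by quasi-dividing is considered in~\cite{BKR}. We use none of these results.
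\item In the proof of (B), the plan of making both kinds of path into reversed Morley sequences is that of Kruckman and Ramsey, as is the way in which Kim-strictness supplies a consistent type. Iterating a single embedding to get an indiscernible sequence is familiar from iterated ultrapowers. The new point is that two embeddings generate the entire configuration.
\end{itemize}
We close in Section~\ref{sec:questions} with a question suggested by the second proof.

\section{Preliminaries}\label{sec:preliminaries}

We fix a complete $L$-theory $T$, work in a monster model $\monster$, and write $M$ for a small elementary submodel. A set of formulas over $\monster$ is \emph{consistent} if it is finitely satisfiable in $\monster$. In the notation $\varphi(x;b)$, we allow $\varphi(x;y)$ to have parameters from $M$. These can always be moved into $b$ without affecting any of the notions below.

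\subsection{Forking and dividing}

A set of formulas over $\monster$ is \emph{$M$-invariant} if it is preserved by all automorphisms fixing $M$ pointwise. Any set of formulas which is finitely satisfiable in $M$ extends to a complete global type which is finitely satisfiable in $M$, and such a type is $M$-invariant.

Let $q$ be a complete global $M$-invariant type, and let $C\supseteq M$. A finite or infinite sequence $(b_i)$ is a \emph{Morley sequence for $q$ over $C$} if $b_i\models q|_{Cb_{<i}}$ for each $i$. We will make constant use of two standard consequences of invariance.

\begin{fact}\label{fact:inv}
Let $q$ be a complete global $M$-invariant type.
\begin{enumerate}
\item If $C\supseteq M$, $b\models q|_C$, and $f$ is an elementary map on $Cb$ fixing $M$ pointwise, then $f(b)\models q|_{f(C)}$.
\item Any two Morley sequences for $q$ over $M$ of the same length have the same type over $M$.
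\end{enumerate}
\end{fact}

\begin{defn}
Let $\varphi(x;b)$ be a formula.
\begin{enumerate}
\item For a global $M$-invariant type $q\supseteq\tp(b/M)$, the formula $\varphi(x;b)$ \emph{divides along $q$} if $\{\varphi(x;b_i):i<\omega\}$ is inconsistent for some (equivalently, every) Morley sequence $(b_i)_{i<\omega}$ for $q$ over $M$.
\item It \emph{Kim-divides} over $M$ if it divides along some such $q$.
\item It \emph{Kim-forks} over $M$ if it implies a finite disjunction of formulas, possibly with other parameters, which Kim-divide over $M$.
\item It \emph{quasi-divides} over $M$ if $\{\varphi(x;b'):b'\equiv_M b\}$ is inconsistent.
\end{enumerate}
We write $B\ind^K_M a$ when no formula in $\tp(B/Ma)$ Kim-forks over $M$.
\end{defn}

Kim-forking over $M$ is preserved by automorphisms over $M$, by finite disjunctions, and by adding unused variables to $x$.

\begin{defn}[\cite{KR}]
A global $M$-invariant type $p$ is \emph{Kim-strict} if $B\ind^K_M a$ whenever $a\models p|_{MB}$. The theory $T$ satisfies \emph{New Kim's Lemma} if, for every model $M$, each formula $\varphi(x;b)$ which Kim-divides over $M$ divides along every Kim-strict $M$-invariant extension of $\tp(b/M)$.
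\end{defn}

\subsection{Universal models}

In Section~\ref{sec:syntax}, we need a model with many embeddings into itself. A saturated model of large enough cardinality would do. The following standard substitute, a special model in the sense of~\cite[Section 5.1]{ChK}, exists without any set-theoretic hypothesis. We recall the proof.

\begin{fact}\label{fact:universal}
There is a small model $N\supseteq M$ such that, for every countable $A\subseteq N$, every type over $MA$ in at most $|N|$ variables is realized in $N$.
\end{fact}

\begin{proof}
Let $N$ be the union of an elementary chain $(N_\alpha)_{\alpha<\omega_1}$ with $N_0=M$, in which $N_{\alpha+1}$ is $|N_\alpha|^+$-saturated. Given a complete type over $MA$, index its variables by elements of $N$, and choose $\beta$ with $A\subseteq N_\beta$. For $\beta\leq\alpha<\omega_1$ in turn, extend the assignment made so far to the variables indexed by $N_\alpha$, with values in $N_{\alpha+1}$. Saturation permits this, because the earlier values lie in $N_\alpha$.
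\end{proof}

\section{Kim-Strict Types}\label{sec:strict}

In this section, $T$ is arbitrary. All the combinatorics needed for the existence of Kim-strict types is in the following lemma.

\begin{lem}\label{lem:sweep}
Let $\pi(x)$ be a consistent $M$-invariant set of formulas, and suppose $\psi(x;c)$ Kim-divides over $M$. Then the $M$-invariant set
\[
\pi(x)\cup\{\lnot\psi(x;c'):c'\equiv_M c\}
\]
is also consistent.
\end{lem}

\begin{proof}
Say $\psi(x;c)$ divides along $q$. For a Morley sequence $(d_i)_{i<n}$ for $q$ over $M$, consider
\[
\Sigma(x)=\pi(x)\cup\{\psi(x;d_i):i<n\}.
\]
Since $\pi$ is invariant, whether $\Sigma$ is consistent depends only on $n$, by Fact~\ref{fact:inv}(2). It is consistent for $n=0$ and inconsistent for large $n$. Fix the greatest $n$ for which it is consistent.

Now let $c_1,\dots,c_\ell$ realize $\tp(c/M)$, and take $(d_i)_{i<n}$ to be a Morley sequence for $q$ over $Mc_1\dots c_\ell$. For each $j$, the sequence $(c_j,d_0,\dots,d_{n-1})$ is a Morley sequence for $q$ over $M$ of length $n+1$. By maximality of $n$, the consistent set $\Sigma(x)$ implies $\lnot\psi(x;c_j)$ for every $j$. Hence $\pi(x)\cup\{\lnot\psi(x;c_j):1\leq j\leq\ell\}$ is consistent, as required.
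\end{proof}

\begin{cor}\label{cor:quasi}
If $\varphi(x;b)$ Kim-forks over $M$, then it quasi-divides over $M$.
\end{cor}

\begin{proof}
Say $\varphi(x;b)\models\bigvee_{i<n}\psi_i(x;c_i)$, where each $\psi_i(x;c_i)$ Kim-divides over $M$. If the $M$-invariant set $\{\varphi(x;b'):b'\equiv_M b\}$ were consistent, then $n$ applications of Lemma~\ref{lem:sweep} would give a consistent set containing $\varphi(x;b)$ and every $\lnot\psi_i(x;c_i)$.
\end{proof}

\begin{thm}\label{thm:strict}
For every tuple $a$, the type $\tp(a/M)$ extends to a global Kim-strict $M$-invariant type. This extension can be chosen finitely satisfiable in $M$.
\end{thm}

\begin{proof}
The tuple $a$ may be infinite, in which case each formula below involves only a finite part of it. Let
\[
\Gamma(y)=\tp(a/M)\cup\{\lnot\varphi(b;y): b\in\monster^x\text{ and }\varphi(x;a)\text{ Kim-forks over }M\},
\]
where $\varphi(x;y)$ ranges over $L(M)$-formulas. We claim that $\Gamma$ is finitely satisfiable in $M$.

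If not, there are $\theta(y)\in\tp(a/M)$, Kim-forking formulas $\varphi_i(x_i;a)$, and tuples $b_i$, for $i<n$, such that every $m\in\theta(M)$ satisfies some $\varphi_i(b_i;y)$. Take the $x_i$ disjoint, and put $x=(x_i)_{i<n}$, $b=(b_i)_{i<n}$, and $\varphi(x;y)=\bigvee_{i<n}\varphi_i(x_i;y)$. Then $\varphi(x;a)$ Kim-forks over $M$, and $\models\varphi(b;m)$ for all $m\in\theta(M)$. Since $M\preceq\monster$, for each $\ell$ the sentence
\[
\forall y_1\dots y_\ell\,\Big(\bigwedge_{j=1}^{\ell}\theta(y_j)\rightarrow\exists x\,\bigwedge_{j=1}^{\ell}\varphi(x;y_j)\Big)
\]
holds in $M$, and therefore in $\monster$. All conjugates of $a$ over $M$ satisfy $\theta$, so $\varphi(x;a)$ does not quasi-divide over $M$. This contradicts Corollary~\ref{cor:quasi} and proves the claim.

Extend $\Gamma$ to a global type $p$ which is finitely satisfiable in $M$. Suppose $a'\models p|_{MB}$ and $\models\varphi(b;a')$, with $b$ from $B$. Then $\varphi(b;y)\in p$, so $\lnot\varphi(b;y)\notin\Gamma$, and $\varphi(x;a)$ does not Kim-fork over $M$. As $a'\equiv_M a$, neither does $\varphi(x;a')$. Thus $B\ind^K_M a'$.
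\end{proof}

\begin{rem}\label{rem:broom}
Adler's Vacuum Cleaner Lemma concerns a disjunction of formulas which share one tuple of parameters. This cannot be arranged in general for Kim-dividing formulas, since adding unused parameters can destroy Kim-dividing; see~\cite[Remark 2.13]{KR}. Lemma~\ref{lem:sweep} treats one formula at a time, so the problem does not arise. By compactness, the lemma is equivalent to~\cite[Lemma 2.23]{KR}, which says that a finite disjunction of conjugates of a Kim-dividing formula quasi-divides. The choice of a maximal $n$ replaces the forest built there. Because the conclusion of Lemma~\ref{lem:sweep} has the same form as its hypothesis, it can simply be iterated, and this replaces~\cite[Lemmas 2.22 and 2.24]{KR}.
\end{rem}

\section{Syntax}\label{sec:syntax}

We recall the bizarre tree property from~\cite[Section 5]{KR}. Let $\omega^{<\omega}_*$ be the set of non-empty finite sequences of natural numbers. We write $\eta\trianglelefteq\nu$ if $\nu$ extends $\eta$, and $\eta\vartriangleleft\nu$ if it does so properly. Consider sequences of nodes in $\omega^{<\omega}_*$.
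\begin{itemize}
\item $(\lambda_n)_{n<\omega}$ is a \emph{left-leaning path} if, whenever $\lambda_n=\eta\cat\langle i\rangle$, there is $j\leq i$ with $\eta\cat\langle j\rangle\vartriangleleft\lambda_{n+1}$.
\item $(\rho_n)_{n<\omega}$ is a \emph{right-veering path} if, whenever $\rho_n=\eta\cat\langle i\rangle$, there is $j>i$ with $\eta\cat\langle j\rangle\trianglelefteq\rho_{n+1}$.
\end{itemize}
In the first case, \emph{every} $\lambda_m$ with $m>n$ properly extends the same node $\eta\cat\langle j\rangle$, because the set of proper extensions of a node is closed under passing to siblings and descendants. In the second case, \emph{every} $\rho_m$ with $m>n$ extends $\eta\cat\langle j\rangle$ for some $j>i$, because the set of such nodes is closed under passing to rightward siblings and descendants.

\begin{defn}
The formula $\varphi(x;y)$ has \emph{$k$-$\BTP$} if there are tuples $(a_\eta)_{\eta\in\omega^{<\omega}_*}$ such that $\{\varphi(x;a_{\lambda_n}):n<\omega\}$ is consistent for each left-leaning path $(\lambda_n)$, while $\{\varphi(x;a_{\rho_n}):n<\omega\}$ is $k$-inconsistent for each right-veering path $(\rho_n)$. The theory $T$ is $\NBTP$ if no $L$-formula has $k$-$\BTP$ for any $k<\omega$.
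\end{defn}

We first choose the two embeddings. The map $\tau$ will move one step to the right in the forest, and $\sigma$ will move one level up.

\begin{lem}\label{lem:embeddings}
Let $y$ be a finite tuple of variables, and let $p(y)$ and $q(y)$ be global $M$-invariant types with $p|_M=q|_M$, where $p$ is Kim-strict. Then there are a model $N\supseteq M$, a tuple $b$ in $N$, and elementary embeddings $\sigma,\tau\colon N\to N$ fixing $M$ pointwise, such that:
\begin{enumerate}
\item $b\models q|_{\tau(N)}$.
\item $\tau^i(b)\models p|_{\sigma(N)}$ for all $i<\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $N$ as in Fact~\ref{fact:universal}, with a fixed enumeration, and let $b'\models q|_N$. Realizing $\tp(Nb'/M)$ inside $N$ gives $\tau$ and $b$ with $\tau(N)b\equiv_M Nb'$. Then (1) holds by Fact~\ref{fact:inv}(1).

Put $b_i=\tau^i(b)$. Applying $\tau^i$ to (1), we see that $b_i$ realizes $q$ over $\tau^{i+1}(N)$, a set which contains $b_j$ for all $j>i$. So $(b_n,\dots,b_0)$ is a Morley sequence for $q$ over $M$, for each $n$.

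Let $c\models p|_N$ and $r(z,y)=\tp(Nc/M)$. Since $p$ is Kim-strict, no formula in $r(z,c)$ Kim-divides over $M$. In particular, none divides along $q$, which extends $\tp(c/M)$. As $r$ is closed under conjunction, it follows that $\bigcup_{i<\omega}r(z,b_i)$ is consistent. By Fact~\ref{fact:universal}, this set is realized inside $N$. A realization gives an embedding $\sigma$ with $\sigma(N)b_i\equiv_M Nc$ for all $i$, and (2) follows from Fact~\ref{fact:inv}(1).
\end{proof}

\begin{thm}\label{thm:nbtp}
Every $\NBTP$ theory satisfies New Kim's Lemma.
\end{thm}

\begin{proof}
Suppose New Kim's Lemma fails over $M$. Then there are an $L$-formula $\varphi(x;y)$, a tuple $d$, and global $M$-invariant extensions $p$ and $q$ of $\tp(d/M)$, with $p$ Kim-strict, such that $\varphi(x;d)$ divides along $q$ but not along $p$. Choose $k$ so that $\bigwedge_{i<k}\varphi(x;d_i)$ is inconsistent whenever $(d_i)_{i<k}$ is a Morley sequence for $q$ over $M$. We show that $\varphi(x;y)$ has $k$-$\BTP$.

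Take $N$, $b$, $\sigma$, and $\tau$ from Lemma~\ref{lem:embeddings}. For $\eta=\langle i_0,\dots,i_{n-1}\rangle$ and $i<\omega$, set
\[
f_\eta=\tau^{i_0}\sigma\cdots\tau^{i_{n-1}}\sigma
\qquad\text{and}\qquad
a_{\eta\cat\langle i\rangle}=f_\eta\tau^i(b),
\]
where $f_{\langle\rangle}$ is the identity. Thus $a_\nu$ lies in $f_\eta\tau^j(N)$ when $\eta\cat\langle j\rangle\trianglelefteq\nu$, and in $f_\eta\tau^j\sigma(N)$ when $\eta\cat\langle j\rangle\vartriangleleft\nu$.

Let $(\lambda_n)$ be a left-leaning path, and write $\lambda_n=\eta\cat\langle i\rangle$. There is $j\leq i$ such that $a_{\lambda_m}$ lies in $f_\eta\tau^j\sigma(N)$ for all $m>n$. By Lemma~\ref{lem:embeddings}(2), we have $\tau^{i-j}(b)\models p|_{\sigma(N)}$. Applying $f_\eta\tau^j$ gives
\[
a_{\lambda_n}\models p|_{f_\eta\tau^j\sigma(N)}.
\]
So each term of the path realizes $p$ over $M$ and all later terms. Any finitely many terms, read backwards, therefore form a Morley sequence for $p$ over $M$, and $\{\varphi(x;a_{\lambda_n}):n<\omega\}$ is consistent.

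Let $(\rho_n)$ be a right-veering path, and write $\rho_n=\eta\cat\langle i\rangle$. Each $a_{\rho_m}$ with $m>n$ lies in $f_\eta\tau^j(N)$ for some $j>i$, and hence in $f_\eta\tau^{i+1}(N)$. Applying $f_\eta\tau^i$ to Lemma~\ref{lem:embeddings}(1) gives
\[
a_{\rho_n}\models q|_{f_\eta\tau^{i+1}(N)}.
\]
So any $k$ terms, read backwards, form a Morley sequence for $q$ over $M$, and $\{\varphi(x;a_{\rho_n}):n<\omega\}$ is $k$-inconsistent.
\end{proof}

Together, the two theorems show that any one Kim-strict type decides Kim-dividing.

\begin{cor}
Let $T$ be $\NBTP$ and $M\models T$. For a formula $\varphi(x;b)$, the following are equivalent:
\begin{enumerate}
\item It Kim-divides over $M$.
\item It divides along every Kim-strict $M$-invariant extension of $\tp(b/M)$.
\item It divides along some Kim-strict $M$-invariant extension of $\tp(b/M)$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:nbtp} gives (1)$\implies$(2), Theorem~\ref{thm:strict} gives (2)$\implies$(3), and (3)$\implies$(1) holds by definition.
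\end{proof}

\section{Questions}\label{sec:questions}

Kruckman and Ramsey ask whether New Kim's Lemma implies $\NBTP$~\cite[Question 6.1]{KR}, and our arguments do not settle this. The proof of Theorem~\ref{thm:nbtp} uses Kim-strictness only through the conclusion of Lemma~\ref{lem:embeddings}, which suggests a weaker form of their question.

\begin{quest}
Suppose $T$ is not $\NBTP$. Are there a model $M$, global $M$-invariant types $p$ and $q$ satisfying the conclusion of Lemma~\ref{lem:embeddings}, and a formula which divides along $q$ but not along $p$? Here $p$ is not required to be Kim-strict.
\end{quest}

A positive answer would characterize $\NBTP$ by a variant of Kim's Lemma, as Hanson~\cite{hanson} has done for theories without the comb tree property.

\end{document}
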